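\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\renewcommand{\S}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}

\title[Dispersive estimates on perturbations of hyperbolic space]{A short proof of the dispersive estimates for Schr\"{o}dinger's and wave equations on perturbations of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
This paper gives a short, self-contained proof of Beceanu's dispersive estimates on small perturbations of three-dimensional hyperbolic space, with a small Kato-class potential.

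The hypotheses and the decay rates are those of the original theorem.

The geometry is reduced to one pointwise inequality. Decay then follows from two applications of the Kirchhoff--Sobolev formula, which treat the metric and the potential together. No series for the propagator is constructed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setup}
The setting is that of \cite{Bec}. Let $(\mc M, g)$ be a simply connected Riemannian manifold of dimension three, all of whose exponential maps $\exp_{x_0}: T_{x_0}\mc M \to \mc M$ are bijections. The metric has four derivatives.

Fix $\kappa_0=-\alpha_0^2<0$. We compare the curvature tensor $\Rm(X, Y)=[\nabla_X, \nabla_Y]-\nabla_{[X, Y]}$ with the parallel tensor
$$
\Rm_0(v_1, v_2) v_3 = \kappa_0 [(v_2 \cdot v_3) v_1 - (v_1 \cdot v_3) v_2]
$$
and measure the difference by the scalar function
$$
q = |\Rm_1| + |\nabla \Rm| + |\nabla^2 \Rm|, \qquad \Rm_1=\Rm-\Rm_0.
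$$
Writing $\Gamma$ for the set of complete unit speed geodesics, we assume that
\be\lb{hyp}
\|q\|_{L^1(\Gamma)} = \sup_{\gamma \in \Gamma} \int_\R q(\gamma(s)) \dd s \leq \epsilon, \qquad \|q\|_{L^1(\mc M)} \leq \epsilon.
\ee

The Hamiltonian is
$$
H=-\Delta+\kappa_0+V,
$$
where $V$ is real-valued and small in one of the Kato norms
$$
\|V\|_\K = \sup_{x_0 \in \mc M} \int_{\mc M} \frac {\alpha_0 |V(x)|}{\sinh(\alpha_0 d(x_0, x))} \dd x, \qquad
\|V\|_{\tilde \K} = \sup_{x_0 \in \mc M} \int_{\mc M} \frac {|V(x)|}{\min(1, d(x_0, x))} \dd x.
$$
It is defined as a sum of quadratic forms, and is self-adjoint and bounded below by Proposition \ref{green}. The propagators of interest are $e^{itH}$, $\cos(t\sqrt H)$, and
$$
S(t) = \frac {\sin(t\sqrt H)}{\sqrt H}.
$$
All three are entire functions of $H$, so their definition does not require $H \geq 0$.

\subsection{Results}
We give a new proof of the main theorem of \cite{Bec}.

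\begin{theorem}\lb{main}
There is a constant $c=c(\alpha_0)>0$ for which the following statements hold under assumption (\ref{hyp}), for all $t \ne 0$.

(i) If $\epsilon \leq c$ and $\|V\|_\K \leq c$, then
$$
\|\cos(t\sqrt H) f\|_{L^\infty} \les |t|^{-1} \|f\|_{W^{2, 1}}, \qquad \|e^{itH} f\|_{L^\infty} \les |t|^{-3/2} \|f\|_{L^1}.
$$

(ii) If $0<\delta<\alpha_0$, $\epsilon \leq c\delta$, and $\|V\|_{\tilde \K} \leq c$, then
$$
\|\cos(t\sqrt H) f\|_{L^\infty} \les \frac {\|f\|_{W^{2, 1}}}{\sinh(|t|(\alpha_0-\delta))}.
$$
The implicit constants depend only on $\alpha_0$.
\end{theorem}

The six curvature conditions of \cite[Theorem 1]{Bec} are equivalent to (\ref{hyp}), up to a factor of $3$ in $\epsilon$. Part (ii) also makes explicit how small $\epsilon$ has to be in terms of $\delta$.

\subsection{History of the problem}
On $\R^3$, dispersive estimates for Kato-class potentials were proved in \cite{RodSch} and \cite{BecGol1} for Schr\"{o}dinger's equation and in \cite{DanPie} and \cite{BecGol2} for the wave equation. For hyperbolic space see \cite{Tat}, \cite{AnkPie}, and \cite{MetTay}, as well as \cite{BorMar}, which allows a potential. Strichartz estimates on asymptotically hyperbolic manifolds are the subject of \cite{Che} and \cite{SSWZ}. The effect of conjugate points on pointwise decay is studied, for asymptotically conic manifolds, in \cite{JiaZha}.

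The only earlier proof of Theorem \ref{main} that we know of is Beceanu's. It starts from an approximate propagator on the light cone, whose amplitude is the inverse square root of the area element. The error is estimated twice. A pointwise bound comes from computing two covariant derivatives of a moving frame. An integral bound then comes from scattering data for the Jacobi fields and a Sobolev embedding on $\S^2$. The propagator is built by summing one series for the metric and another for the potential, in algebras of operator-valued kernels acting between several Kato spaces and their duals.

We keep from \cite{Bec} the amplitude, the use of Jacobi's equation in integral form, and the plan of bounding the error in $L^1$ and in $\K$. We also keep the reduction of decay to weighted integrability in time of $S(t)$, which goes back to \cite{BecGol1} and \cite{BecGol2}. No result of these papers is used. The proof is simplified in three places.

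First, the Jacobi fields are divided by their hyperbolic growth and differentiated only with respect to their initial direction. One induction then bounds all the angular derivatives that are needed (Proposition \ref{angular}).

Second, the radial part of the error is computed exactly. Apart from a curvature term it is quadratic in the radial derivative of the normalized Jacobi fields, as in Raychaudhuri's equation. This yields a pointwise bound that can simply be integrated (Proposition \ref{error}). The scattering data, the asymptotic expansions, and the Sobolev embedding on $\S^2$ are not needed.

Third, we estimate solutions directly. The tool is the Kirchhoff--Sobolev formula of \cite{Sob} and \cite{Bru}; see \cite{KlaRod} for a geometric account. It is used once in $L^\infty_{t, x}$ and once in a weighted $L^\infty_x L^1_t$ norm, and each time the error is absorbed into the left-hand side (Proposition \ref{sine}). This replaces both series and the operator algebras. A single family of weights covers polynomial and exponential decay.

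\section{Preliminaries}
Replacing $g$ by $\alpha_0^2 g$ and rescaling $V$ and $t$, we assume from now on that $\kappa_0=-1$. We also assume that $\epsilon$ is smaller than a suitable absolute constant.

\subsection{Curvature and Jacobi fields}
Fix an origin $x_0 \in \mc M$ and identify $T_{x_0}\mc M$ isometrically with $\R^3$. Cover $\S^2$ by two closed hemispheres, each with stereographic coordinates $\theta=(\theta_1, \theta_2)$, $|\theta| \leq 1$. The round metric is $\rho^2 |d\theta|^2$, where $\rho=2/(1+|\theta|^2)$. Write
$$
x(r, \theta) = \exp_{x_0}(r\omega), \qquad \omega=\omega(\theta) \in \S^2.
$$
A prime denotes $\partial_r$, while $\partial$ denotes the angular derivatives $\partial_i=\partial/\partial\theta_i$. Transport the orthonormal basis
$$
e_1=\rho^{-1}\partial_1\omega, \qquad e_2=\rho^{-1}\partial_2\omega, \qquad e_3=\omega
$$
in parallel along each ray, and let $[Z]$ be the array of components of a tensor $Z$ in this frame.

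The vector $\partial_i x$ is the Jacobi field with initial value $0$ and initial derivative $\rho e_i$, so it is orthogonal to $e_3$. Define $2 \times 2$ matrices $X$, $Y$, and $\mc A$ by
$$
X_{ki} = \partial_i x \cdot e_k, \qquad X = \rho \sinh r \; Y, \qquad \mc A_{k\ell} = (\Rm_1(e_\ell, e_3)e_3) \cdot e_k.
$$
On $\H^3$ one has $Y=I$. In general, Jacobi's equation $X''-X=-\mc A X$ reads
\be\lb{ode}
Y''+2\coth r \; Y' = -\mc A Y.
\ee
Variation of constants, followed by differentiation in $r$, gives
\be\lb{volterra}
Y(r) = I - \int_0^r \frac {\sinh(r-s) \sinh s}{\sinh r} (\mc A Y)(s) \dd s, \qquad
Y'(r) = -\int_0^r \frac {\sinh^2 s}{\sinh^2 r} (\mc A Y)(s) \dd s.
\ee
The first kernel is at most $\tanh r$, because $\sinh(r-s)\cosh s \leq \sinh r$. The second is at most $e^{2(s-r)}$.

Let $\Omega_{ik\ell} = (\nabla_{\partial_i} e_k) \cdot e_\ell$. At $r=0$ this is a fixed smooth function of $\theta$, independent of the metric. Leibniz's rule and the identity $\nabla_{\partial_r} \nabla_{\partial_i} e_k = \Rm(e_3, \partial_i x) e_k$ give
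\be\lb{frame}
\partial [Z] = X * [\nabla Z] + \Omega * [Z], \qquad \Omega' = X * [\Rm],
\ee
where $*$ stands for bilinear expressions with constant coefficients.

We write the computations for $g \in C^4$. Then $x$ and $e_k$ are $C^3$ functions of $(r, \theta)$, $\mc A$ is $C^2$, and $Y$ has two angular derivatives that are continuous up to $r=0$. If $g \in C^3$ and $\nabla^2 \Rm$ is only a weak derivative, the same computations apply, with second angular derivatives taken weakly and estimated for almost every $\omega$.

\subsection{Notations}
\begin{itemize}
\item $a_1 \les a_2$ means $a_1 \leq C a_2$ for an absolute constant $C$. In particular, $C$ never depends on $x_0$.
\item $\mc D$ is the domain of $\Delta$ in $L^2$, with the graph norm, and $\langle \cdot, \cdot \rangle$ is the inner product of $L^2$.
\item $\|f\|_{W^{2, 1}} = \|f\|_{L^1}+\|\nabla f\|_{L^1}+\|\nabla^2 f\|_{L^1}$.
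\item $\beta \in [0, 1)$ is a parameter. It will be $0$ in part (i) of Theorem \ref{main} and $1-\delta$ in part (ii).
\end{itemize}
To $\beta$ we associate a norm and a weight,
$$
\|V\|_\beta = \sup_{x_0 \in \mc M} \int_{\mc M} \frac {e^{\beta d(x_0, x)} |V(x)|}{\sinh d(x_0, x)} \dd x, \qquad w(t) = \int_0^t e^{\beta s} \dd s.
$$
Thus $\|V\|_\K = \|V\|_0 \leq \|V\|_\beta \les \|V\|_{\tilde \K}$, and for $r, s \geq 0$
\be\lb{weight}
\max(r, \sinh \beta r) \leq w(r) \leq 2\sinh r, \qquad w(s+r) = e^{\beta r} w(s) + w(r).
\ee

\section{Estimates for the area element}
\subsection{Integrability along geodesics}
In this section $q(s)$ is the value of $q$ at $\exp_{x_0}(s\omega)$.

\begin{proposition}\lb{angular}
For $m=0, 1, 2$,
\be\lb{ybound}
|\partial^m (Y-I)| \les \tanh r \int_0^r e^{ms} q(s) \dd s.
\ee
\end{proposition}
\begin{proof}
We prove (\ref{ybound}) by induction on $m$, together with
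\be\lb{rbound}
|\partial^m [\Rm_1]| \les e^{mr} q.
\ee
Suppose that both hold for all orders $\ell<m$. For these orders $|\partial^\ell Y| \les e^{\ell r}$, so $|\partial^\ell X| \les e^{(\ell+1)r}$. Since $[\Rm_0]$ is constant, (\ref{frame}) gives $|\partial^\ell \Omega'| \les e^{(\ell+1)r}(1+q)$. Integrating in $r$ and using (\ref{hyp}), we obtain
$$
|\partial^\ell X| + |\partial^\ell \Omega| \les e^{(\ell+1)r}, \qquad 0 \leq \ell<m.
$$

Estimate (\ref{rbound}) is trivial for $m=0$. For $m \geq 1$, both of the expressions
$$
\partial [\Rm_1] = X * [\nabla \Rm] + \Omega * [\Rm_1], \qquad \partial [\nabla \Rm] = X * [\nabla^2 \Rm] + \Omega * [\nabla \Rm]
$$
are $O(e^r q)$. For $m=2$, differentiating the first one again gives $O(e^{2r} q)$. This proves (\ref{rbound}).

The entries of $\mc A$ are among those of $[\Rm_1]$, so Leibniz's rule yields
$$
|\partial^m(\mc A Y)| \les q \, |\partial^m (Y-I)| + e^{mr} q.
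$$
Let $z(r)$ be the maximum of $|\partial^m(Y-I)|$ on the segment $[0, r]$ of the ray. Applying $\partial^m$ to the first equation in (\ref{volterra}), we find
$$
z(r) \les \epsilon z(r) + \tanh r \int_0^r e^{ms} q(s) \dd s.
$$
Absorbing the first term proves (\ref{ybound}).
\end{proof}

In particular $|Y-I| \les \epsilon$. Hence the bijection $\exp_{x_0}$ is a diffeomorphism and $r=d(x_0, x)$. The sphere $\partial B(x_0, r)$ has metric $\rho^2 \sinh^2 r \; Y^T Y$, and the volume element of $\mc M$ is
$$
dx = b^2 \dd r \dd \omega, \qquad b = \sinh r \; \Phi(Y), \qquad \Phi(Y) = \sqrt{\det Y} = 1+O(\epsilon).
$$
If $\Delta_r$ denotes the Laplacian of $\partial B(x_0, r)$, then
\be\lb{polar}
\Delta u = b^{-2}(b^2 u')' + \Delta_r u = \frac {(bu)''}{b} - \frac {b''}{b} u + \Delta_r u.
\ee
The error term of our argument is the function
\be\lb{edef}
E = H(b^{-1}) = \frac {b''-b}{b^2} - \Delta_r (b^{-1}) + \frac V b, \qquad x \ne x_0.
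\ee
Like $r$ and $b$, it depends on the origin $x_0$. We estimate it in terms of
$$
N(r, \omega) = \int_0^r e^{2s} q(s) \dd s.
$$
By (\ref{hyp}) and the inequality $e^{2s} \leq 4+4\sinh^2 s \les 1+b^2$,
\be\lb{nbound}
N(r, \omega) \leq \epsilon e^{2r}, \qquad \int_{\S^2} N(\infty, \omega) \dd \omega \les \epsilon.
\ee

\begin{proposition}\lb{error}
One has
$$
|E| \les \frac {q+|V|}{\sinh r} + E_1, \qquad \text{where } E_1 = \frac {e^{-r} N}{\sinh^2 r}.
$$
\end{proposition}
\begin{proof}
The function $\Phi$ is smooth near $I$. By the chain rule and (\ref{ode}),
$$
\frac {b''-b}{\sinh r} = (\partial_r^2 + 2 \coth r \; \partial_r) \Phi(Y) = -D\Phi(Y)(\mc A Y) + D^2\Phi(Y)(Y', Y').
$$
The second equation in (\ref{volterra}) gives $|Y'| \les e^{-2r} N \leq \epsilon$. Therefore
$$
\frac {|b''-b|}{b^2} \les \frac {q + e^{-2r} N}{\sinh r} \leq \frac q {\sinh r} + E_1.
$$

For the angular term, the coordinate formula for the Laplacian reads
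$$
\Delta_r (b^{-1}) = \frac 1 {\rho^2 \sinh^3 r \, \det Y} \sum_{i, k=1}^2 \partial_i \Big( \det Y \, \big((Y^T Y)^{-1}\big)_{ik} \, \partial_k \frac 1 {\Phi(Y)} \Big).
$$
The sum is $O(|\partial^2 Y|+|\partial Y|^2)$. This is $O(N \tanh r)$ by Proposition \ref{angular}, since $(\int_0^r e^s q \dd s)^2 \leq \epsilon N$ by the Cauchy--Schwarz inequality. Hence $|\Delta_r (b^{-1})| \les E_1$.
\end{proof}

\subsection{Lebesgue and Kato spaces on the manifold}
Set
$$
\eta = \frac \epsilon {1-\beta} + \|V\|_\beta.
$$

\begin{proposition}\lb{integral}
For every origin $x_0$,
$$
\|e^{\beta r} E\|_{L^1} \les \eta, \qquad \|w(r) E\|_\K \les \eta.
$$
\end{proposition}
\begin{proof}
Since $e^{\beta r} b^2/\sinh r \les e^{2r}$, (\ref{nbound}) implies that $\|q\|_\beta \les \epsilon$. As $w(r) \leq 2\sinh r$, the term $(q+|V|)/\sinh r$ therefore satisfies both bounds. It remains to consider $E_1$.

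Integration in polar coordinates and (\ref{nbound}) give
$$
\|e^{\beta r} E_1\|_{L^1} + \|w(r) E_1\|_{L^1} \les \epsilon \int_0^\infty (e^{\beta r} + w(r)) e^{-r} \dd r = \frac {2\epsilon}{1-\beta}.
$$
Also $w(r) E_1 \leq 2\epsilon e^r/\sinh r \les \epsilon(1+1/r)$. Hence, for any $x_1 \in \mc M$ and $r_1=d(x_1, x)$,
$$
\int_{\mc M} \frac {w(r) E_1}{\sinh r_1} \dd x \les \|w(r) E_1\|_{L^1} + \epsilon \int_{r_1<1} \frac {1+1/r}{r_1} \dd x
\les \eta + \epsilon \int_{r_1<1} \frac {dx}{r_1^2} + \epsilon \int_{r<1} \frac {dx}{r^2} \les \eta.
$$
\end{proof}

We also need some standard consequences of the comparison theorem for Green's functions \cite{DeGaMa}.

\begin{proposition}\lb{green}
The space $\mc D$ embeds into the bounded continuous functions. The space $W^{2, 1}$ embeds into $L^2$ and has $C^\infty_c$ as a dense subspace. For $V \in \K$,
\be\lb{kato}
\|Vf\|_{L^1} \les \|V\|_\K \|f\|_{W^{2, 1}}, \qquad \big\||V|^{1/2} (1-\Delta)^{-1/2}\big\|_{L^2 \to L^2}^2 \leq \frac {\|V\|_\K}{4\pi}.
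\ee
\end{proposition}
\begin{proof}
The Hessian of $r$, which equals $\coth r \; I+Y'Y^{-1}$ on $e_3^\perp$, is bounded for $r \geq 1$. Density follows by cutting off with functions $\chi(r-R)$, $R \to \infty$, and mollifying.

Along each geodesic $|\Rm_1|$ is integrable and has total variation at most $\epsilon$, so $|\Rm_1| \leq \epsilon$. Thus the sectional curvature is negative, and $\Delta r \geq 2/r$ by Laplacian comparison. The decreasing radial function $G_0=e^{-r}/(4\pi r)$ then satisfies $(1-\Delta) G_0 \geq \delta_{x_0}$. By the maximum principle on large balls, the symmetric kernel $G$ of $(1-\Delta)^{-1}$ obeys
$$
0 \leq G(x, x_0) \leq \frac {e^{-r}}{4\pi r} \leq \frac 1 {4\pi \sinh r}.
$$

The first upper bound gives $\|G(\cdot, x_0)\|_{L^2} \les 1$, so $(1-\Delta)^{-1}$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. Since $\mc D \subset H^2_{loc} \subset C^0$, both embeddings follow. The second upper bound gives $\int |V(x)| G(x, x_0) \dd x \leq \|V\|_\K/(4\pi)$, which implies the first inequality in (\ref{kato}). The other one is Schur's test for the kernel $|V(x)|^{1/2} G(x, x_0) |V(x_0)|^{1/2}$, with weight $|V|^{1/2}$.
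\end{proof}

\section{The sine propagator}
In this section $V$ is bounded, so that $H$ has domain $\mc D$. None of the estimates depends on $\|V\|_{L^\infty}$.

\subsection{The Kirchhoff--Sobolev formula}
For a time-independent metric, this classical formula follows from the method of spherical means.

\begin{proposition}\lb{kirchhoff}
Let $u \in C^1([0, \infty); \mc D) \cap C^3([0, \infty); L^2)$ satisfy
$$
\partial_t^2 u + Hu = F, \qquad u(0)=0, \qquad \partial_t u(0)=f.
$$
Then for all $t>0$ and $x_0 \in \mc M$
\be\lb{ks}
4\pi u(t, x_0) = \int_{\S^2} (bf)\big|_{r=t} \dd \omega + \int_{B(x_0, t)} \Big( \frac {F(t-r, x)}{b(x)} - E(x) u(t-r, x) \Big) \dd x.
\ee
\end{proposition}
\begin{proof}
Suppose first that $u$ is $C^2$ in all variables, and let $U(\tau, r) = \int_{\S^2} b \, u(\tau) \dd \omega$. The operator $\Delta_r$ is symmetric with respect to $b^2 d\omega$. Hence (\ref{polar}) and (\ref{edef}) give
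$$
\int_{\S^2} b \, Hu \dd \omega = -\partial_r^2 U + \int_{\S^2} E u \, b^2 \dd \omega, \qquad \text{that is,} \qquad
(\partial_\tau^2-\partial_r^2) U = \int_{\S^2} \Big( \frac F b - Eu \Big) b^2 \dd \omega.
$$
The function $\psi(r) = (\partial_\tau U+\partial_r U)(t-r, r)$ has derivative $-(\partial_\tau^2 U-\partial_r^2 U)(t-r, r)$. As $r \to 0$ we have $b \to 0$ and $b' \to 1$, so $\psi(0+)=4\pi u(t, x_0)$. The initial conditions give $\psi(t)=\int_{\S^2} (bf)|_{r=t} \dd \omega$. Integrating $\psi'$ over $(0, t)$ proves (\ref{ks}).

In general, mollify $u$ in $x$. On the compact set $[0, t] \times \overline{B(x_0, t)}$ the approximations converge in $C^1_t H^2_x \cap C^3_t L^2_x$. Thus they and their initial velocities converge uniformly, while their forcing terms converge in $C^1_t L^2_x \subset L^2_x C_t$. Since $E \in L^1_{loc}$ and $b^{-1} \in L^2_{loc}$, each term of (\ref{ks}) passes to the limit.
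\end{proof}

\subsection{Integrability in time}
\begin{proposition}\lb{sine}
If $\eta$ is smaller than a suitable absolute constant, then for all $f \in C^\infty_c$
\be\lb{key}
\sup_{x \in \mc M} \int_0^\infty w(t) |S(t) f(x)| \dd t \les \|f\|_{L^1}.
\ee
\end{proposition}
\begin{proof}
By Proposition \ref{integral} we may assume that, for every origin $x_0$,
\be\lb{small}
\|e^{\beta r} E\|_{L^1} \leq 1, \qquad \|w(r) E\|_\K \leq 1.
\ee
Fix $T>0$ and let $u(t)=S(t)f$. We first show that for every nonnegative $W \in \K$
\be\lb{dual}
\int_0^T \int_{\mc M} W(x) |u(t, x)| \dd x \dd t \les \|W\|_\K \|f\|_{L^1}.
\ee
By monotone convergence it is enough to consider bounded $W$. Given $\phi \in C^\infty_c((0, T) \times \mc M)$ with $|\phi| \leq 1$, set
$$
F(t) = W \phi(T-t), \qquad v(t) = \int_0^\infty S(s) F(t-s) \dd s.
$$
Then $v$ is a smooth $L^2$-valued function with zero initial data. Because $Hv=F-\partial_t^2 v$, it is also smooth with values in $\mc D$. In particular, it is bounded on $[0, T] \times \mc M$. Apply (\ref{ks}) to $v$ and take the supremum over this set. Since $|F| \leq W$, (\ref{small}) gives
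$$
4\pi \sup |v| \leq C \|W\|_\K + \sup |v|.
$$
Therefore $\|v(T)\|_{L^\infty} \les \|W\|_\K$. As $S(t)$ is self-adjoint,
$$
\bigg| \int_0^T \langle u(t), W \phi(t) \rangle \dd t \bigg| = |\langle f, v(T) \rangle| \les \|W\|_\K \|f\|_{L^1}.
$$
Taking the supremum over $\phi$ proves (\ref{dual}).

Next, let
$$
Q = \sup_{x \in \mc M} \int_0^T w(t) |u(t, x)| \dd t.
$$
Since $f \in \mc D$, the function $u$ satisfies the hypotheses of Proposition \ref{kirchhoff} with no forcing term, and $Q$ is finite. Take absolute values in (\ref{ks}), multiply by $w(t)$, and integrate over $(0, T)$, putting $t=s+r$ in the error term:
$$
4\pi \int_0^T w(t) |u(t, x_0)| \dd t \leq \int_{\mc M} \frac {w(r)}{b} |f| \dd x + \int_{\mc M} |E(x)| \int_0^T w(s+r) |u(s, x)| \dd s \dd x.
$$
By (\ref{weight}), $w(r)/b \les 1$ and $w(s+r) = e^{\beta r} w(s)+w(r)$. Using (\ref{dual}) with $W=w(r)|E|$, we bound the right-hand side by
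$$
C \|f\|_{L^1} + \|e^{\beta r} E\|_{L^1} Q + C \|w(r) E\|_\K \|f\|_{L^1}.
$$
Thus $4\pi Q \leq 2C \|f\|_{L^1} + Q$ by (\ref{small}). Letting $T \to \infty$ proves (\ref{key}).
\end{proof}

\section{From propagator estimates to decay estimates}
\begin{proof}[Proof of Theorem \ref{main}]
Take $\beta=0$ in case (i) and $\beta=1-\delta$ in case (ii). In both cases $\eta \les c$. By (\ref{weight}), density, and symmetry in time, it suffices to prove that for $f \in C^\infty_c$ and $t>0$
\be\lb{goal}
\|\cos(t\sqrt H) f\|_{L^\infty} \les w(t)^{-1} \|f\|_{W^{2, 1}}, \qquad \|e^{itH} f\|_{L^\infty} \les t^{-3/2} \|f\|_{L^1}.
\ee
For small $c$, (\ref{kato}) shows that $H+2 = 1-\Delta+V \geq 1/2$ and that $\|Hf\|_{L^1} \les \|f\|_{W^{2, 1}}$.

\emph{The wave equation.} Assume for now that $V$ is bounded. For $h \in C^\infty_c$ let $p(t)=\langle S(t) f, h \rangle$, so that
$$
\dot p(t) = \langle \cos(t\sqrt H) f, h \rangle, \qquad \ddot p(t) = -\langle Hf, S(t) h \rangle.
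$$
Proposition \ref{sine}, applied to $f$ and to $h$ respectively, gives
\be\lb{pbound}
\int_0^\infty w |p| \dd t \les \|f\|_{L^1} \|h\|_{L^1}, \qquad \int_0^\infty w |\ddot p| \dd t \les \|Hf\|_{L^1} \|h\|_{L^1}.
\ee
By the second bound $\dot p$ has a limit at infinity, and by the first this limit is zero. Since $w$ is increasing,
$$
|\dot p(t)| \leq \int_t^\infty |\ddot p(s)| \dd s \les w(t)^{-1} \|f\|_{W^{2, 1}} \|h\|_{L^1}.
$$
This is the first estimate in (\ref{goal}).

\emph{Schr\"{o}dinger's equation.} An integration by parts in the Fourier transform of a Gaussian gives the classical transmutation formula (compare \cite{Kan})
$$
e^{-z\lambda} = \frac 1 {2\sqrt \pi \, z^{3/2}} \int_0^\infty s \, e^{-s^2/(4z)} \, \frac {\sin(s\sqrt\lambda)}{\sqrt\lambda} \dd s, \qquad \operatorname{Re} z>0,\ \lambda \in \R.
$$
The integral converges absolutely and uniformly for $\lambda \geq -2$, so we may substitute $H$ for $\lambda$. Since $|e^{-s^2/(4z)}| \leq 1$ and $s \leq w(s)$, (\ref{pbound}) implies
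$$
|\langle e^{-zH} f, h \rangle| \les |z|^{-3/2} \|f\|_{L^1} \|h\|_{L^1}.
$$
Letting $z \to -it$ proves the second estimate in (\ref{goal}).

\emph{Unbounded potentials.} Let $V_n = V \mathbf 1_{\{|V| \leq n\}}$ and $H_n=-\Delta-1+V_n$. As $\|V_n\|_\beta \leq \|V\|_\beta$, (\ref{goal}) holds for $H_n$ uniformly in $n$. Put $\Lambda=(1-\Delta)^{1/2}$ and $P=|V|^{1/2} \Lambda^{-1}$, so that $\|P\|^2 \leq 1/2$ by (\ref{kato}). Multiplication by $\sgn V_n$ converges strongly to multiplication by $\sgn V$. Hence
$$
(H_n+2)^{-1} = \Lambda^{-1} \big(1+P^* (\sgn V_n) P\big)^{-1} \Lambda^{-1} \longrightarrow (H+2)^{-1}
$$
strongly. Strong resolvent convergence implies that $\varphi(H_n) \to \varphi(H)$ strongly for every bounded continuous $\varphi$ \cite[Theorem VIII.20]{ReeSim}. This applies to $e^{it\lambda}$ and $\cos(t\sqrt\lambda)$, because all the spectra lie in $[-2, \infty)$. An $L^\infty$ bound is preserved under limits in $L^2$, so (\ref{goal}) holds for $H$.
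\end{proof}

\begin{thebibliography}{BecGol2}
\bibitem[AnkPie]{AnkPie} J.-P.~Anker, V.~Pierfelice, \emph{Nonlinear Schr\"{o}dinger equation on real hyperbolic spaces}, Ann.~Inst.~H.~Poincar\'{e} Anal.~Non Lin\'{e}aire 26 (2009), pp.~1853--1869.
\bibitem[Bec]{Bec} M.~Beceanu, \emph{Dispersive estimates for Schr\"{o}dinger's and wave equations on Riemannian manifolds}, preprint, arXiv:2501.06957.
\bibitem[BecGol1]{BecGol1} M.~Beceanu, M.~Goldberg, \emph{Schr\"{o}dinger dispersive estimates for a scaling-critical class of potentials}, Comm.~Math.~Phys.~314 (2012), pp.~471--481.
\bibitem[BecGol2]{BecGol2} M.~Beceanu, M.~Goldberg, \emph{Strichartz estimates and maximal operators for the wave equation in $\R^3$}, J.~Funct.~Anal.~266 (2014), pp.~1476--1510.
\bibitem[BorMar]{BorMar} D.~Borthwick, J.~Marzuola, \emph{Dispersive estimates for scalar and matrix Schr\"{o}dinger operators on $\H^{n+1}$}, arXiv:1410.8829.
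\bibitem[Bru]{Bru} Y.~Four\`{e}s-Bruhat, \emph{Th\'{e}or\`{e}me d'existence pour certains syst\`{e}mes d'\'{e}quations aux d\'{e}riv\'{e}es partielles non lin\'{e}aires}, Acta Math.~88 (1952), pp.~141--225.
\bibitem[Che]{Che} X.~Chen, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds III: Global-in-time Strichartz estimates without loss}, Ann.~Inst.~H.~Poincar\'{e} Anal.~Non Lin\'{e}aire 35 (2018), pp.~803--829.
\bibitem[DanPie]{DanPie} P.~D'Ancona, V.~Pierfelice, \emph{On the wave equation with a large rough potential}, J.~Funct.~Anal.~227 (2005), pp.~30--77.
\bibitem[DeGaMa]{DeGaMa} A.~Debiard, B.~Gaveau, E.~Mazet, \emph{Th\'{e}or\`{e}mes de comparaison en g\'{e}om\'{e}trie riemannienne}, Publ.~RIMS, Kyoto Univ.~12 (1976), pp.~391--425.
\bibitem[JiaZha]{JiaZha} Q.~Jia, J.~Zhang, \emph{The effect of geometric focusing on dispersive estimates for Schr\"{o}dinger and wave equations}, preprint, arXiv:2606.09280.
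\bibitem[Kan]{Kan} Y.~Kannai, \emph{Off diagonal short time asymptotics for fundamental solutions of diffusion equations}, Comm.~Partial Differential Equations 2 (1977), pp.~781--830.
\bibitem[KlaRod]{KlaRod} S.~Klainerman, I.~Rodnianski, \emph{A Kirchoff--Sobolev parametrix for the wave equation and applications}, J.~Hyperbolic Differ.~Equ.~4 (2007), pp.~401--433.
\bibitem[MetTay]{MetTay} J.~Metcalfe, M.~Taylor, \emph{Nonlinear waves on 3D hyperbolic space}, Trans.~Amer.~Math.~Soc.~363 (2011), pp.~3489--3529.
\bibitem[ReeSim]{ReeSim} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised edition, Academic Press, 1980.
\bibitem[RodSch]{RodSch} I.~Rodnianski, W.~Schlag, \emph{Time decay for solutions of Schr\"{o}dinger equations with rough and time-dependent potentials}, Invent.~Math.~155 (2004), pp.~451--513.
\bibitem[SSWZ]{SSWZ} Y.~Sire, C.~Sogge, C.~Wang, J.~Zhang, \emph{Strichartz estimates and Strauss conjecture on non-trapping asymptotically hyperbolic manifolds}, Trans.~Amer.~Math.~Soc.~373 (2020), pp.~7639--7668.
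\bibitem[Sob]{Sob} S.~Sobolev, \emph{M\'{e}thode nouvelle \`{a} r\'{e}soudre le probl\`{e}me de Cauchy pour les \'{e}quations lin\'{e}aires hyperboliques normales}, Mat.~Sb.~1(43) (1936), pp.~39--72.
\bibitem[Tat]{Tat} D.~Tataru, \emph{Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation}, Trans.~Amer.~Math.~Soc.~353 (2001), pp.~795--807.
\end{thebibliography}
\end{document}
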